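# Which orbifolds have Landau–Ginzburg mirrors? Existence, dimension, and the Johnson–Kollár surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every category with a full exceptional collection defined over $\mathbb Q$ is the Fukaya–Seidel category of an exact Lefschetz fibration. We then show that the dimension of such a mirror is strongly constrained. A projective surface with quotient singularities has a two-dimensional mirror if and only if it is rational and carries an anticanonical cycle. A Fano $n$-orbifold with empty anticanonical system has no affine mirror of dimension at most $n$. For the Johnson–Kollár series of log del Pezzo surfaces, it follows that a dense set of members have homological mirrors, but no member has a mirror fibred in curves.

## 1. Introduction

### 1.1. The problem

A *Lefschetz model* of dimension $N\ge2$ is an exact symplectic Lefschetz fibration $\pi:M^{2N}\to\mathbb D$ with a trivialisation of $K_M^2$. By [Se08, Lemma 16.9], it is specified by its fibre $F$, with a trivialisation of $K_F^2$, and a sequence of graded framed exact Lagrangian spheres $V_1,\dots,V_m\subset F$. We allow rank-one local systems on the $V_i$ (a B-field). These matter only when $N=2$. The category $\mathrm{FS}(\pi)$ is the derived category of the directed Fukaya category of $(V_1,\dots,V_m)$ over $\mathbb C$.

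An *orbifold* is a smooth connected Deligne–Mumford stack with projective coarse space and trivial generic stabiliser. For a surface $X$ with quotient singularities, $\mathcal X$ denotes its canonical stack. We call $\pi$ a *mirror* of $\mathcal X$ if
$$\mathrm{FS}(\pi)\simeq D^b(\mathcal X)$$
as $A_\infty$-categories.

Homological mirror symmetry in this direction is known for del Pezzo surfaces and weighted projective planes [AKO06, AKO08], and for smooth projective toric varieties [Ab09]. Hacking and Keating [HK22] proved it for smooth surfaces with an anticanonical cycle, at a distinguished complex structure. Simeonov [Si26] extended their theorem to orbifold surfaces, again at the distinguished complex structure. All these constructions start from an anticanonical divisor.

The basic test case without such a divisor is the series of Johnson and Kollár [JK01]:
$$X_{8k+4}\subset\mathbb P(2,2k+1,2k+1,4k+1),\qquad k\ge1 .$$
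Corti and Gugiatti [CG21] constructed pencils of curves of genus $3k+1$ with the expected periods, and asked about homological mirror symmetry for them. Gugiatti and Rota [GR25] name this, and homological mirror symmetry for the whole Johnson–Kollár list, as the goal of their programme. The problem is recorded as open in [Si26].

A recent formula for the rank of the skew Euler form [GS26], applied to the series, shows that a mirror curve would need genus at least $6k+1$. It does not decide whether any mirror exists.

### 1.2. Results

**Theorem A (existence).** *For a $\mathbb C$-linear triangulated $A_\infty$-category $\mathcal T$, the following are equivalent.*

1. *$\mathcal T\simeq\mathrm{FS}(\pi)$ for a Lefschetz model of dimension at least $3$.*
2. *$\mathcal T$ has a full exceptional collection defined over $\mathbb Q$. That is, $\mathcal T\simeq D^b(\mathcal C\otimes\mathbb C)$ for a directed $A_\infty$-category $\mathcal C$ over $\mathbb Q$.*

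*The fibre can always be taken to be an affine Fermat cubic $x_1^3+\dots+x_d^3=1$.*

For example, all Grassmannians, the spaces $\overline M_{0,n}$, and the blow-ups of $\mathbb P^2$ in any number of rational points have mirrors. Since bare existence is so common, the geometric question is in which dimension a mirror exists.

An *anticanonical cycle* on an orbifold surface $\mathcal X$ is a nodal divisor $\mathcal D\in|-K_{\mathcal X}|$ with two properties. Its coarse space is a cycle of rational curves, possibly irreducible with one node. Its stacky points are nodes $[\{xy=0\}/\mu_r]$, with $\mu_r$ acting faithfully on each branch.

**Theorem B (classification in dimension two).** *Let $X$ be a complex projective surface with quotient singularities. Then $\mathcal X$ has a mirror of dimension two if and only if $X$ is rational and $\mathcal X$ has an anticanonical cycle.*

The "if" direction removes the restriction on the complex structure in [HK22, Si26], by allowing a B-field. The main point is the converse, which to my knowledge is new even for smooth surfaces.

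For the next result, delete from $\mathbb D$ a small open disc of regular values. Let $M^\circ$ be the part of $M$ over the resulting annulus. It becomes a Liouville domain after adding a large multiple of a Liouville form on the annulus and rounding corners. Call the model *affine* if the completion of $M^\circ$ is Liouville isomorphic to that of a smooth affine variety. This is our symplectic formulation of the requirement that $\pi$ come from a tame regular function $w$ on an affine variety $Y$, with $M^\circ$ standing for $Y\setminus w^{-1}(c)$.

**Theorem C (obstruction in all dimensions).** *Let $\mathcal X$ be a Fano orbifold of dimension $n$ with $H^0(\omega_{\mathcal X}^{-1})=0$.*

1. *Every affine mirror of $\mathcal X$ has dimension at least $n+1$.*
2. *If $n\ge2$, no Lefschetz fibration in curves is mirror to $\mathcal X$. This remains true if both categories are only $\mathbb Z/2$-graded. It also remains true for closed fibres of positive genus, with essential vanishing cycles and Novikov coefficients.*

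The Johnson–Kollár list of quasismooth anticanonical hypersurfaces in $\mathbb P(a_0\le a_1\le a_2\le a_3)$ consists of the series and 22 sporadic families.

**Corollary D.**

1. *The general member of a Johnson–Kollár family has a two-dimensional mirror if and only if $a_0=1$. If $a_0>1$, no member has a mirror fibred in curves, in any of the senses of Theorem C(2).*
2. *For every $k\ge1$, a Zariski-dense set of the surfaces $X_{8k+4}$ have mirrors.*

In particular, no Lefschetz perturbation of the Corti–Gugiatti pencil, or of any other pencil of curves, is a categorical mirror of $X_{8k+4}$.

The mirrors given by Theorem A have large dimension and are not canonical. I do not claim that they are affine or have the expected periods. For the sporadic families with $a_0>1$, Theorem A reduces existence to an arithmetic condition which I do not check.

## 2. Exceptional objects and vanishing cycles

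We write $\hom$ for morphism complexes and $\mathrm{Hom}^*$ for their cohomology. A *directed* $A_\infty$-category has finitely many ordered objects, scalar endomorphisms, finite-dimensional forward morphism spaces, and no backward morphisms.

Ordered objects $Y_1,\dots,Y_r$ of an $A_\infty$-category define a directed subcategory, which retains $\hom(Y_i,Y_j)$ for $i<j$. Up to quasi-isomorphism, it depends only on the isomorphism classes of the $Y_i$. If they form an exceptional collection, its derived category is $\langle Y_1,\dots,Y_r\rangle$ [Se08, §5]. Left mutation is
$$L_EE'=\mathrm{Cone}(\hom(E,E')\otimes E\to E').$$

Fix a Lefschetz model. Let $\mathcal B$ be the full subcategory of the Fukaya category $\mathcal F(F)$ on the $V_i$, and let $\mathcal A\subset\mathcal B$ be the directed subcategory. We use three standard facts.

- **(F1)** Poincaré duality lifts to a bimodule quasi-isomorphism $\mathcal B\simeq\mathcal B^\vee[1-N]$ ([Se08, §12j], [Sh16, §2]).
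- **(F2)** The Dehn twist $\tau_WW'$ is isomorphic to $\mathrm{Cone}(\hom(W,W')\otimes W\to W')$ [Se08, Corollary 17.17].
- **(F3)** For essential simple closed curves $a,b$ on a surface, with rank-one local systems, $\dim HF^*(a,b)$ differs from the geometric intersection number $i(a,b)$ by at most $2$.

These facts also hold in the $\mathbb Z/2$-graded and closed settings of Theorem C(2), with Dehn twists understood up to isotopy; see [Ab08, AS21].

The inclusion $\mathcal A\subset\mathcal B$ induces a functor $\partial:\mathrm{FS}(\pi)\to D^b\mathcal F(F)$. It sends the standard exceptional objects $\Delta_i$, the thimbles, to the $V_i$. Its right adjoint $\partial^R$ sends $B$ to the $\mathcal A$-module $\hom(V_\bullet,B)$. This module lies in $\mathrm{FS}(\pi)$, because every finite-dimensional module over a directed category is a twisted complex. Let $\mathsf S$ be the Serre functor of $\mathrm{FS}(\pi)$.

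**Lemma 2.1** (Seidel; see [Se14, §1]). *There is an exact triangle of functors*
$$\mathsf S[-N]\xrightarrow{\ \rho\ }\mathrm{id}\longrightarrow\partial^R\partial .$$

*Proof.* The functors $\mathsf S$ and $\partial^R\partial$ are given by the $\mathcal A$-bimodules $\mathcal A^\vee$ and $\mathcal B$. Consider the composite
$$\mathcal A\to\mathcal B\simeq\mathcal B^\vee[1-N]\to\mathcal A^\vee[1-N].$$
Bimodule morphisms from $\mathcal A$ to shifts of $\mathcal A^\vee$ are functionals on $HH_*(\mathcal A)$. This space is spanned by the identity morphisms, since $\mathcal A$ is directed. The composite vanishes on them because $\int_{V_i}1=0$.

We therefore obtain a map $\mathcal B/\mathcal A\to\mathcal A^\vee[1-N]$. By Poincaré duality, $H(\mathcal B)\to H(\mathcal A)^\vee[1-N]$ is onto with kernel $H(\mathcal A)$. So the map is a quasi-isomorphism. ∎

Call an exceptional object $E\in\mathrm{FS}(\pi)$ *geometric* if $\partial E$ is isomorphic to a sphere obtained from some $V_i$ by a product of the twists $\tau_{V_j}^{\pm1}$, with any grading and rank-one local system.

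**Lemma 2.2.**

1. *If $(E,E')$ is an exceptional pair of geometric objects, with spheres $W,W'$, then $L_EE'$ is geometric, with sphere $\tau_WW'$.*
2. *If $(E_1,\dots,E_r)$ is an exceptional collection of geometric objects, with spheres $W_i$, then the model $(F;W_1,\dots,W_r)$ has Fukaya–Seidel category $\langle E_1,\dots,E_r\rangle$.*

*Proof.* For an exceptional pair, $\mathrm{Hom}^*(E,\mathsf SE')=\mathrm{Hom}^*(E',E)^\vee=0$. By Lemma 2.1,
$$\partial:\hom(E,E')\to\hom(\partial E,\partial E')$$
is a quasi-isomorphism. Part (1) follows from (F2) and the identity $\tau_{\phi V}=\phi\tau_V\phi^{-1}$. For (2), the functor $\partial$ induces a quasi-isomorphism of the two directed subcategories. ∎

In (2), the collection need not be part of a distinguished basis of thimbles. This freedom is what makes Theorem A possible.

**Lemma 2.3.** *Let $\mu=\tau_{V_1}\cdots\tau_{V_m}$. For $\ell\ge0$, the object $\mathsf S^\ell\Delta_j$ is geometric, with sphere $\mu^\ell V_j$.*

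*Proof.* Up to shift, $L_{\Delta_1}\cdots L_{\Delta_{m-1}}\Delta_m\cong\mathsf S\Delta_m$ [Bo89]. By Lemma 2.2, the full exceptional collection $(\mathsf S\Delta_m,\Delta_1,\dots,\Delta_{m-1})$ has spheres $(\mu V_m,V_1,\dots,V_{m-1})$. The product of their Dehn twists is again $\mu$, up to isotopy. Now iterate. ∎

## 3. Proof of Theorem A

The implication (1)⇒(2) holds because spheres of dimension at least $2$ have no nontrivial local systems, so the structure constants are integers.

For the converse, we first realise $\mathcal C$ by constant sheaves on open subsets of a finite poset. The induction is modelled on Orlov's realisation of exceptional collections on towers of projective bundles [Or16]. We then show that these sheaves are geometric objects for the Fermat cubic.

### 3.1. Posets

For a finite poset $P$, let $D(P)$ be the bounded derived dg category of functors from $P$ to finite-dimensional $\mathbb Q$-vector spaces. A subset is *open* if it is upward closed. For open $U$, let $\mathbb Q_U$ be the constant functor on $U$, extended by zero. Extension by zero is left adjoint to restriction.

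Write $|P|$ for the order complex. For a monotone map $g:K\to P$, put $K_p=g^{-1}(P_{\ge p})$. Then
$$(Rg_*\mathbb Q_K)(p)=C^*(|K_p|;\mathbb Q).$$

The following is a Moore space construction for diagrams.

**Lemma 3.1.** *Let $G\in D(P)$. For all large $\nu$ there are a finite poset $K$ and a monotone map $g:K\to P$ with*
$$\mathrm{Cone}(\mathbb Q_P\to Rg_*\mathbb Q_K)\cong G[-\nu].$$

*Proof.* Dually, we must realise $G^\vee[\nu]$ as the contravariant functor of reduced chains $p\mapsto\widetilde C_*(|K_p|)$. The indecomposable projective contravariant functors are the $\mathbb Q_{\le p}$, and $\mathrm{Hom}(\mathbb Q_{\le p},A)=A(p)$.

Represent $G^\vee$ by a finite complex of projectives in homological degrees $[-c,c]$, and take $\nu\ge3c+2$. We build $G^\vee[\nu]$ by adding one summand $\mathbb Q_{\le p}[e]$ at a time, in order of increasing degree $e\in[\nu-c,\nu+c]$. Each step is the cone on a class in the $(e-1)$st homology, at $p$, of the complex built so far.

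Start with $K=P$ and $g=\mathrm{id}$, so that every $|K_p|$ is contractible. Suppose the complex built so far is realised by $K$, with every $|K_q|$ being $(\nu-c-1)$-connected. Let $z\in H_{e-1}(|K_p|;\mathbb Q)$ be the next class. Since $e-1\le2(\nu-c-1)$, the rational Hurewicz theorem represents a nonzero multiple of $z$ by a map $S^{e-1}\to|K_p|$. Rescaling $z$ does not change its cone.

Make this map simplicial, and let $\Sigma$ be the face poset of the triangulated sphere. Sending a simplex to the largest element of its image gives a monotone map $f:\Sigma\to K_p$ in the same homotopy class. Define
$$K'=K\sqcup\Sigma\sqcup\{v\},$$
with the additional relations $\sigma<v$ for all $\sigma\in\Sigma$, and $\sigma<x$ whenever $f(\sigma)\le x\in K$. Extend $g$ by sending $\Sigma\cup\{v\}$ to $p$. The extension is monotone.

If $q\not\le p$, then $K'_q=K_q$. If $q\le p$, then $|K_q\cup\Sigma|$ deformation retracts to $|K_q|$ along $f$, while $|\Sigma\cup\{v\}|$ is the cone on $|\Sigma|$. Thus, up to homotopy, $|K'_q|$ is $|K_q|$ with an $e$-cell attached along $f$.

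The quotient $\widetilde C_*(|K'_\bullet|)/\widetilde C_*(|K_\bullet|)$ is therefore quasi-isomorphic to $\mathbb Q_{\le p}[e]$. Its connecting morphism is the chosen multiple of $z$. The connectivity hypothesis persists, which completes the step. ∎

**Proposition 3.2.** *Let $\mathcal C$ be a directed $A_\infty$-category over $\mathbb Q$, with objects $Y_1,\dots,Y_m$. There are a finite poset $P$, open sets $U_1,\dots,U_m$ and integers $n_i$ such that:*

- *$(\mathbb Q_{U_1},\dots,\mathbb Q_{U_m},\mathbb Q_P)$ is an exceptional collection;*
- *the full subcategory on the $\mathbb Q_{U_i}[n_i]$ is quasi-isomorphic to $\mathcal C$.*

*Proof.* For $m=0$, take a point. Suppose $(P,U_1,\dots,U_{m-1})$ works for the first $m-1$ objects. The module $\hom(-,Y_m)$ over these objects is represented by some
$$G\in\langle\mathbb Q_{U_1},\dots,\mathbb Q_{U_{m-1}}\rangle .$$
Choose $g:K\to P$ for $G$ as in Lemma 3.1.

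Let $P^+=K\sqcup P$, with $x<p$ whenever $x\in K$ and $g(x)\le p$. Let $j:P\to P^+$ be the open inclusion, and let $r:P^+\to P$ be the retraction extending $g$. The least element of $P$ above $x\in P^+$ is $r(x)$. Hence $r^*=Rj_*$, so $r^*$ is fully faithful and $Rr_*r^*\cong\mathrm{id}$.

Put $U_i^+=r^{-1}(U_i)$ for $i<m$, and $U_m^+=j(P)$. Write $J=\mathbb Q_{U_m^+}$. The quotient $\mathbb Q_{P^+}/J$ is the derived direct image of $\mathbb Q_K$. Applying $Rr_*$ gives $Rr_*J\cong G[-\nu-1]$. By adjunction, naturally in $A\in D(P)$,
$$\hom(r^*A,J)\simeq\hom(A,G)[-\nu-1],\tag{1}$$
$$\hom(J,r^*A)\simeq\hom(\mathbb Q_P,A),\qquad \hom(J,J)\simeq\hom(\mathbb Q_P,\mathbb Q_P).\tag{2}$$

By (2), $J$ is exceptional and has no morphisms to $\mathbb Q_{U_i^+}=r^*\mathbb Q_{U_i}$ for $i<m$. By (1), $\mathbb Q_{P^+}=r^*\mathbb Q_P$ has no morphisms to $J$, since $\hom(\mathbb Q_P,G)\simeq0$. So the new collection is exceptional.

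Finally, a directed category is determined up to quasi-isomorphism by its first $m-1$ objects together with the module represented by the last one. By (1), $J[\nu+1]$ represents the required module. ∎

### 3.2. Passing to the Fermat cubic

Futaki and Ueda [FU11, Theorem 1.1] compute the directed Fukaya category of a Morsification $f_d$ of $x_1^3+\dots+x_d^3$. It is the $d$-th tensor power of the $A_2$ quiver category. After shifting gradings, the thimbles are indexed by the subsets $I\subset\{1,\dots,d\}$ and form the incidence category of the Boolean lattice. That is, $\hom(\Delta_I,\Delta_{I'})=\mathbb C$ if $I\subset I'$, it is zero otherwise, and generators compose to generators.

Take $(P,U_1,\dots,U_m)$ from Proposition 3.2 and extend scalars to $\mathbb C$. Form $P'$ by adjoining to $P$ minimal elements $u_1,\dots,u_m$, with $u_i<p$ exactly when $p\in U_i$. Then $P$ is open in $P'$, and $D(P)$ is a full subcategory of $D(P')$.

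The indecomposable projectives of $P'$ are $Q_p=\mathbb C_{P'_{\ge p}}$. They form the incidence category of the subsets $P'_{\ge p}$, ordered by inclusion. So for $d\ge\max(3,\#P')$ we obtain a fully faithful embedding
$$D(P')\otimes\mathbb C\hookrightarrow\mathrm{FS}(f_d)$$
which takes each $Q_p$ to a thimble.

We claim that each $\mathbb C_{U_i}$ is geometric. Drop the index $i$, and let $T$ be the simple functor at $u$. There is an exact sequence
$$0\to\mathbb C_U\to Q_u\to T\to0.\tag{3}$$
Here $\mathbb C_U\in\langle Q_p:p\in P\rangle$, and $T$ is right orthogonal to this subcategory. Thus $T$ is the iterated left mutation of $Q_u$ through the $Q_p$ with $p\in P$. By Lemma 2.2(1), $T$ is geometric.

Next, $\mathrm{Hom}^*(Q_u,T)=\mathbb C$. Since $\mathbb C_U$ is exceptional,
$$\mathrm{Hom}^*(\mathbb C_U,Q_u)=\mathrm{Hom}^*(\mathbb C_U,\mathbb C_U)=\mathbb C,$$
spanned by the inclusion. Applying $\hom(-,Q_u)$ to (3) gives $\mathrm{Hom}^*(T,Q_u)=0$. So $(Q_u,T)$ is an exceptional pair, and $L_{Q_u}T=\mathbb C_U[1]$. Lemma 2.2(1) proves the claim.

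Lemma 2.2(2), applied to $(\mathbb C_{U_1},\dots,\mathbb C_{U_m})$, now gives a Lefschetz model with the same fibre as $f_d$ and with Fukaya–Seidel category $D^b(\mathcal C\otimes\mathbb C)$. This proves Theorem A. ∎

## 4. Proof of Theorem B

We use four known results.

**(S1) Objects on surfaces** ([HKK17, Theorem 4.3], [OPS18]; see also [AS21]). Let $F$ be a graded surface with boundary, with a stop on each boundary circle. Its partially wrapped category $\mathcal W$ contains $D^b\mathcal F(F)$ as a full subcategory and has finite-dimensional $\mathrm{Hom}^*$ spaces.

Every object of $\mathcal W$ is a finite sum of indecomposables. These are the graded arcs, and the graded primitive immersed loops carrying a local system with one Jordan block. For a fixed loop and block size, the object is a twisted complex of arcs whose differential is a Laurent polynomial in the eigenvalue $\lambda$.

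A block of size $r$ contributes $2r$ to the dimension of the graded endomorphism algebra. Essential self-crossings contribute further morphisms.

**(S2) Mirrors of cycles** [LP18]. For a stacky cycle $\mathcal D$ as in §1.2, $\mathrm{Perf}(\mathcal D)$ is quasi-equivalent to the derived compact Fukaya category of a graded surface with boundary. Indecomposable perfect complexes correspond to loops.

**(S3) Special McKay correspondence** [IU15, Theorem 1.4]. If $\widetilde X$ is the minimal resolution of $X$, then
$$D^b(\mathcal X)=\langle e_1,\dots,e_l,\Phi D^b(\widetilde X)\rangle,$$
with the $e_i$ exceptional and $\Phi$ fully faithful. For cyclic singularities, $\Phi$ has kernel $\mathcal O_{(\widetilde X\times_X\mathcal X)_{\rm red}}$. The $e_i$ are then monomial quotients of the local rings of the orbifold charts, twisted by characters.

**(S4) Wildness** [Dr72]. The algebra $\Lambda=\mathbb C[x,y]/(x^2,xy^2,y^3)$ is wild. In particular, it has an algebraic family $(M_a)_{a\in\mathbb A^2}$ of pairwise non-isomorphic indecomposable finite-dimensional modules.

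### 4.1. An anticanonical cycle gives a mirror

Following [HK22, Si26], we restrict an exceptional collection to $\mathcal D$. Since $X$ is rational, (S3) provides a full exceptional collection $E_1,\dots,E_m$. Let $B_i\in\mathrm{Perf}(\mathcal D)$ be the derived restriction of $E_i$. Serre duality gives triangles
$$\hom(E_j,E_i)^\vee[-2]\to\hom(E_i,E_j)\to\hom(B_i,B_j).$$
Thus the directed subcategory on the $B_i$ has derived category $D^b(\mathcal X)$. Moreover, $\mathrm{Hom}^*(B_i,B_i)=\mathbb C\oplus\mathbb C[-1]$.

By (S1) and (S2), $B_i$ corresponds to a graded simple loop $V_i\subset F$ with a rank-one local system. This loop cannot bound a subsurface. By Poincaré–Hopf such a subsurface would have Euler characteristic zero, whereas that number is odd. Hence $[V_i]\ne0$ in $H_1(F)$, and $V_i$ has an exact representative after enlarging $F$ inside its completion. The model $(F;V_1,\dots,V_m)$ is a mirror of $\mathcal X$.

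### 4.2. A mirror gives an anticanonical cycle

Assume $D^b(\mathcal X)\simeq\mathrm{FS}(\pi)$ with $N=2$.

**Step 1: the divisor.** Lemma 2.1 gives a natural transformation $\rho_G:G\otimes\omega\to G$. Put $s=\rho_{\mathcal O}\in H^0(\omega^{-1})$.

Let $p$ be a non-stacky point. Naturality for $\mathcal O\to\mathcal O_p$ shows that $\rho_{\mathcal O_p}=s(p)$. For a vector bundle $E$, naturality for all maps $E\to\mathcal O_p$ then shows that $\rho_E=s\cdot\mathrm{id}$. Every coherent sheaf is a quotient of a vector bundle, so $\rho_G$ is multiplication by $s$ for every coherent $G$.

Let $\mathcal D=\{s=0\}$, allowing $\mathcal D=\mathcal X$ for now. It is nonempty. Otherwise $\partial^R\partial=0$, contradicting $HF^*(V_1,V_1)\neq0$. For every coherent sheaf $G$ on $\mathcal D$,
$$\mathcal H^0(\partial^R\partial G)\cong G.\tag{4}$$

**Step 2: sheaves on $\mathcal D$ have at most one rational parameter.** We prove the following statement.

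> (∗) There are countably many coherent sheaves $\mathcal G_\alpha$ on $\mathcal X\times T_\alpha$, flat over open sets $T_\alpha\subset\mathbb A^1$, such that every indecomposable coherent sheaf on $\mathcal D$ is a fibre of some $\mathcal G_\alpha$.

The formula for $\partial^R$ extends it to an $A_\infty$-functor on $\mathcal W$. Let $G$ be indecomposable, and decompose $\partial G$ in $\mathcal W$. By (4), $G\cong\mathcal H^0(\partial^RB)$ for one indecomposable summand $B$.

There are only countably many graded arcs, graded loops and block sizes. Fix a loop and a block size, and apply $\partial^R$ to the twisted complex $B_\lambda$ of (S1). The result is a twisted complex on fixed objects of $D^b(\mathcal X)$, with coefficients in $\mathbb C[\lambda^{\pm1}]$. It defines an object of $D^b(\mathcal X\times\mathbb G_m)$ whose derived fibres are the $\partial^RB_\lambda$.

After deleting finitely many values of $\lambda$, its cohomology sheaves are flat, so $\mathcal H^0$ commutes with taking fibres. Use constant families for the deleted values and for the arcs. This proves (∗).

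**Step 3: $\mathcal D$ is a curve with rational components.** Suppose one fibre of $\mathcal G_\alpha$ is the skyscraper sheaf of a non-stacky point. By flatness and properness, the same holds over a dense open subset of $T_\alpha$. The supporting points then define a morphism from that subset to $X$.

By (∗), the non-stacky points of $\mathcal D$ therefore lie in a countable union of points and rational curves. As $\mathbb C$ is uncountable, $s\ne0$ and every component of $\mathcal D_{\rm red}$ is rational.

**Step 4: $\mathcal D$ is reduced and nodal.** Work in a formal chart with ring $\mathbb C[[x,y]]$, maximal ideal $\mathfrak m$, and stabiliser $H\subset GL_2$. Write $s=f\,\partial_x\wedge\partial_y$.

Suppose $f\in\mathfrak m^2$ and its quadratic part is degenerate. After a linear change of coordinates,
$$f\in(x^2)+\mathfrak m^3=(x^2,xy^2,y^3).$$
So $f$ annihilates the modules $M_a$ of (S4). Since $f$ is semi-invariant, the equivariant module $\bigoplus_{h\in H}h^*M_a$ is a coherent sheaf on $\mathcal D$. By Krull–Schmidt, one of its indecomposable equivariant summands has $M_a$ as a non-equivariant summand.

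Let $Z_\alpha\subset\mathbb A^2\times T_\alpha$ be the set of pairs $(a,\lambda)$ for which $M_a$ is a direct summand of the pullback of $\mathcal G_{\alpha,\lambda}$ to $\mathbb C[x,y]/\mathfrak m^3$. Being a summand means that there are module maps in both directions whose composite is the identity. So $Z_\alpha$ is constructible by Chevalley's theorem. Its fibres over $T_\alpha$ are finite by Krull–Schmidt, and hence $\dim Z_\alpha\le1$.

By (∗), the projections of the countably many $Z_\alpha$ cover $\mathbb A^2$. This is impossible. Hence, at every point of $\mathcal D$, the function $f$ defines a smooth curve or a node.

**Step 5: $\mathcal D$ is a cycle.** The group $K_0(\mathcal X)$ is finitely generated. Hence so are $\mathrm{Pic}(\mathcal X)=\mathrm{Cl}(X)$ and $\mathrm{Pic}(\widetilde X)$, and therefore $q(\widetilde X)=0$. Since $-K_X$ is effective and nonzero, $P_2(\widetilde X)=0$. By Castelnuovo's criterion, $X$ is rational. Also $H^1(\omega)=0$, so $\mathcal D$ is connected.

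The stabiliser $H$ acts freely away from the origin. Invariance of $s$ implies that the leading form $f_0$ of $f$ satisfies
$$f_0\circ h=\det(h)f_0\qquad(h\in H).$$
If $f_0$ is linear, every $h$ has $1$ as an eigenvalue, so $H$ is trivial. If $f_0=xy$, an element exchanging the axes would give $f_0\circ h=-\det(h)f_0$. Thus $H$ is diagonal, acts faithfully on both branches, and is cyclic.

By adjunction, $\omega_{\mathcal D}$ is trivial. Consider a component of the normalisation, of genus $g$ and with $b$ points over nodes. All its stacky points are among these $b$ points, so $2g-2+b=0$. Therefore $\mathcal D$ is a smooth elliptic curve or an anticanonical cycle. Step 3 excludes the first case. This proves Theorem B. ∎

## 5. Proof of Theorem C

We compare the growth of the Serre functor with that of the monodromy, in the spirit of categorical polynomial entropy [FFO21]. Put
$$b(\ell)=\sum_{i,j}\dim HF^*(V_i,\mu^\ell V_j).$$

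**Proposition 5.1.** *Suppose $\pi$ is mirror to a Fano $n$-orbifold $\mathcal X$ with $H^0(\omega^{-1})=0$. Then there are $c,C>0$ with $c\ell^n\le b(\ell)\le C\ell^n$ for all large $\ell$. This holds in every setting of Theorem C.*

*Proof.* Up to shift, $\mathsf S$ is tensor product with $\omega$. For vector bundles $E,E'$,
$$\dim\mathrm{Hom}^*(E,\mathsf S^\ell E')=O(\ell^n).$$
This bound passes to cones and summands, so it holds for all objects, also in the $\mathbb Z/2$-graded category. Lemmas 2.1 and 2.3 give the upper bound.

By Kodaira vanishing and the hypothesis, $H^*(\omega^{-1})=0$. Hence $\mathrm{Hom}^*(\mathsf S^{\ell+1}\mathcal O,\mathsf S^\ell\mathcal O)=0$, so $\rho$ vanishes on $\mathsf S^\ell\mathcal O$. Write $h^*$ for the total dimension of cohomology. Lemma 2.1 and Serre duality give, for large $\ell$,
$$\dim\mathrm{Hom}^*(\partial\mathcal O,\partial\mathsf S^\ell\mathcal O)=h^*(\omega^\ell)+h^*(\omega^{\ell+1})\ge h^0(\omega^{-\ell})\ge c'\ell^n .$$

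Write $\mathcal O$ as an iterated cone of $r$ shifted thimbles. Then $\mathsf S^\ell\mathcal O$ is an iterated cone of $r$ shifts of the objects $\mathsf S^\ell\Delta_j$. By Lemma 2.3, the left side above is at most $r^2b(\ell)$. ∎

### 5.1. Fibrations in curves

**Lemma 5.2.** *Let $\mu$ be a mapping class of a compact oriented surface, and let $a,b$ be simple closed curves. If $i(a,\mu^\ell b)$ is polynomially bounded, then it is $O(\ell)$.*

*Proof.* Treating the residue classes of $\ell$ separately, we may replace $\mu$ by a power. By the Nielsen–Thurston classification [FM12], we may then write $\mu=\tau\phi_1\cdots\phi_r$ with commuting factors. Here $\tau$ is a multitwist, and the $\phi_j$ are pseudo-Anosov on disjoint subsurfaces $F_j$ (Anosov, for a closed torus).

Suppose both curves meet some $F_j$ essentially. Their subsurface projections, obtained by closing up arcs along $\partial F_j$, contain essential curves $a',b'$ with
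$$i(a',\phi_j^\ell b')\le4\,i(a,\mu^\ell b)+4 .$$
The left side grows exponentially [FM12, Chapter 14], a contradiction.

So each $\phi_j$ fixes $a$ or $b$. Then $i(a,\mu^\ell b)=i(a,\tau^\ell b)=O(\ell)$. ∎

If the fibre is a curve, then (F3), the upper bound in Proposition 5.1 and Lemma 5.2 give $b(\ell)=O(\ell)$. For $n\ge2$, this contradicts the lower bound. This proves Theorem C(2).

### 5.2. Affine models

We use McLean's growth theorem [Mc18]. Consider a Liouville domain whose completion is symplectomorphic to a smooth affine variety of complex dimension $N$. Let $L,L'$ be transverse exact Lagrangians with Legendrian boundary. Let $a_{L,L'}(T)$ be the dimension of the image, in the wrapped group $HW^*(L,L')$, of the Floer cohomology of slope $T$. Then
$$\limsup_{T\to\infty}\frac{\log a_{L,L'}(T)}{\log T}\le N.\tag{5}$$

By (F3), we may ignore local systems. We may also use coefficients in $\mathbb F_2$, since this can only increase $b(\ell)$.

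Choose the deleted disc away from the vanishing paths. Let $L,L'\subset M^\circ$ be thimbles for $V_i,V_j$, over paths ending at distinct points of the outer circle. They are exact, so we can choose the Liouville form to make their boundaries Legendrian.

Over the outer circle, the Reeb flow is a positive reparametrisation of parallel transport, with angular speed bounded below. It keeps the vanishing cycles away from the horizontal boundary, near which $\pi$ is trivial. Consequently, every Reeb chord between $\partial L$ and $\partial L'$ lies over the outer circle. The chords making $\ell\ge1$ turns correspond to the points of $V_i\cap\mu^\ell V_j$. They have length less than $C_0\ell$, for a constant $C_0$. The sign convention for $\mu$ is irrelevant, because $b(-\ell)=b(\ell)$.

The Floer complexes and continuation maps split according to the homotopy class of the projected chord in the annulus. For $\ell$ at least some $\ell_0$, the $\ell$-th summand has no generators other than the chords just described. Its entire cohomology therefore lies in the image of the group of slope $C_0\ell$.

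This cohomology is $HF^*(V_i,\mu^\ell V_j)$, by the usual localisation to a fibre. Indeed, wrapped Floer cohomology of thimbles can be computed by wrapping in the base, using almost complex structures for which the projection is holomorphic [MS10, §4]. In the universal cover of the annulus, the wrapped path crosses the relevant lift of the other path exactly once. By the open mapping theorem, all Floer strips lie in the fibre over that crossing.

It follows that
$$a_{L,L'}(C_0T)\ge\sum_{\ell_0\le\ell\le T}\dim HF^*(V_i,\mu^\ell V_j).$$
Sum over $i$ and $j$. By Proposition 5.1, the total is at least a positive multiple of $T^{n+1}$ for large $T$. Now (5) gives $N\ge n+1$. This proves Theorem C(1). ∎

## 6. The Johnson–Kollár surfaces

### 6.1. Proof of Corollary D(1)

For these surfaces, $\omega^{-1}=\mathcal O(1)$. If $a_0>1$, this bundle has no sections, and Theorem C(2) applies.

By [JK01, Theorem 8], six families have $a_0=1$. Three are the smooth del Pezzo surfaces of degrees $1,2,3$, whose general members have nodal anticanonical curves.

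For the other three, use coordinates $x,y,z,t$ and take $\mathcal D=\{x=0\}$. For a general member, after a change of coordinates, we have:

| Weights | Equation of $\mathcal D$ | Singular points |
|---|---|---|
| $(1,2,3,5)$ | $t^2+y^2z^2+y^5$ | $y=t=0$ |
| $(1,3,5,7)$ | $yzt+y^5+z^3$ | $y=z=0$ |
| $(1,3,5,8)$ | $t^2-y^2z^2$ | $y=t=0$ and $z=t=0$ |

Each singular point is a node in the orbifold chart. Log del Pezzo surfaces are rational, so the argument of Step 5 in §4.2 shows that $\mathcal D$ is an anticanonical cycle. Theorem B gives the mirror. ∎

### 6.2. Proof of Corollary D(2)

After completing the square in $z$, a member of the series has the form
$$Z_k:\quad x^{4k+2}+x^{2k+1}\beta(y_1,y_2)+\alpha(y_1,y_2)+e\,xz^2=0,\tag{6}$$
where $\beta$ and $\alpha$ are binary forms of degrees $2$ and $4$. The same coefficients define a surface $Z_0\subset\mathbb P(2,1,1,1)$.

The open set $\{x\ne0\}$ is independent of $k$. It is the quotient of the affine surface $1+\beta+\alpha+ez^2=0$ by $(y,z)\mapsto(-y,-z)$.

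For $k\ge1$, quasismoothness means that this affine surface is smooth, $e\ne0$, and $\alpha$ is squarefree. Then $Z_0$ is a smooth del Pezzo surface of degree $2$. Its divisor $\{x=0\}\in|-2K|$ consists of four lines through a point $q$, with pairwise intersection numbers $1$.

**Recovering the equation.** Conversely, suppose a degree-two del Pezzo surface with four such lines is given over a subfield of $\mathbb C$. Choose $x\in H^0(-2K)$ cutting out the lines. Choose a basis $y_1,y_2,z$ of $H^0(-K)$ with $y_1(q)=y_2(q)=0$.

The divisor of $x$ is not invariant under the Geiser involution, since a line has intersection number $2$ with its conjugate. So $x$ is a degree-two generator of the anticanonical ring, and the equation is
$$x^2+xQ(y,z)+A(y,z)=0.$$
The quartic $A=0$ consists of four lines through $(0:0:1)$, so $A=\alpha(y)$. Smoothness at $q$ forces $z^2$ to occur in $Q$. Completing the square gives (6) with $k=0$, over the same field.

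**Split members are dense.** Call $Z_0$ *split* if it is defined over $\mathbb Q$ and Galois acts trivially on its Picard group.

The group $W(E_7)$ is transitive on ordered triples of lines with pairwise intersection numbers $1$. Indeed, it is transitive on lines, and the successive stabilisers $W(E_6)$ and $W(D_5)$ are transitive on the 27 and 10 remaining choices. So $Z_0$ is a blow-up of $p_1,\dots,p_7\in\mathbb P^2$ in which three of our lines are $\overline{p_1p_2}$, $\overline{p_3p_4}$ and $\overline{p_5p_6}$. Since the four lines sum to $-2K$, the fourth is the cubic through all seven points that is singular at $p_7$.

Such a configuration is specified by a degree-three map $\mathbb P^1\to\mathbb P^2$ and four parameter values, for $q,p_1,p_3,p_5$. The points $p_2,p_4,p_6$ are the residual intersections of the cubic with the three lines, and $p_7$ is its singular point. These data range over a nonempty open subset of an affine space over $\mathbb Q$.

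The rational points of this space are dense, and at each of them all the $p_i$ are rational. Hence the equations (6) with $Z_0$ split are Zariski dense, up to change of coordinates.

**Split members satisfy Theorem A(2).** Suppose $Z_0$ is split. Its four lines are then defined over $\mathbb Q$, so $\alpha$ is a product of rational linear forms.

The singular points of $Z_k$ are $(0:0:0:1)$ and the four points $x=z=\alpha=0$. They are rational, and each has a formal chart over $\mathbb Q$ with a diagonal action of $\mu_{4k+1}$ or $\mu_{2k+1}$. Therefore every curve lying over $\{x=0\}$ in the minimal resolution $\widetilde Z_k$ is defined over $\mathbb Q$.

The quotient of the geometric Picard group of $\widetilde Z_k$ by these curves is the class group of $\{x\neq0\}$. This is also a quotient of $\mathrm{Pic}(Z_0)$, so Galois acts trivially on it. The Galois action on the lattice $\mathrm{Pic}(\widetilde Z_k)$ is thus unipotent. It has finite image, so it is trivial. Since $\widetilde Z_k$ has a rational point, all its line bundles descend to $\mathbb Q$.

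A smooth rational surface has a full exceptional collection of line bundles [HP11]. The kernel and the monomial sheaves in (S3) are also defined over $\mathbb Q$. So the canonical stack of $Z_k$ has a full exceptional collection defined over $\mathbb Q$, and Theorem A gives a mirror. ∎
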